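\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\Le}{\Lambda_\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}_\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\di}{div}
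\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Optimal error bounds with doubly high contrasts]
{Optimal error bounds for spectral problems\\ in bounded domains with doubly high contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet spectral problem is studied for an $\e$-periodic medium whose inclusions have stiffness $\e$ and density $\e^{-1}$. Babych, Kamotski and Smyshlyaev justified two-term asymptotics of its eigenvalues with an error of order $\e^{5/4}$. The error is shown here to be $O(\e^{3/2})$ in every bounded Lipschitz domain, and the exponent $3/2$ is shown to be optimal. The obstruction is a surface wave carried by the inclusions which the boundary cuts. The error is $O(\e^2)$ when those inclusions do not resonate, and also in the mean square over $1/\e$ for a class of star-shaped domains. Degenerate limit eigenvalues, including those of spherical inclusions, are treated as well.
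\end{abstract}

\maketitle

{\scriptsize
\emph{2020 Mathematics Subject Classification.} Primary: 35B27; Secondary: 35P15

\emph{Key words.} Homogenization, high contrast, eigenvalue asymptotics, optimal error bounds, surface waves
}

\section{Introduction}

Soft inclusions in a stiff periodic matrix can resonate at macroscopic frequencies, and their resonances then survive homogenization. For the double-porosity scaling the resulting limit spectra were described by Hempel and Lienau \cite{HL} and by Zhikov \cite{Zh}. Babych, Kamotski and Smyshlyaev \cite{BKS} took the inclusions to be heavy as well as soft. They considered
\begin{equation}\label{problem}
-\di(a_\e\nabla u)=\lm^\e\rho_\e u\ \text{ in }\Om,\qquad u|_{\p\Om}=0,
\end{equation}
with $a_\e=\rho_\e=1$ in the matrix and $a_\e=\e$, $\rho_\e=\e^{-1}$ in the inclusions, which $\p\Om$ is allowed to cut. They constructed approximate eigenvalues $\lm_0+\e\lm_1$, where $\lm_0$ comes from a problem on one inclusion and $\lm_1$ from a homogenized problem. Their main result \cite[Theorems 4.6, 4.7]{BKS} places an eigenvalue of \eqref{problem} within $C\e^{5/4}$ of this number, for sufficiently smooth data.

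Later quantitative work on high contrasts mostly avoids cut inclusions. The operator estimates of \cite{CC,CEK,CKS} are set in the whole space. Fu \cite{Fu} obtained eigenvalue estimates in bounded domains, for a contrast in stiffness alone and with the inclusions near the boundary removed. For moderate contrasts, eigenvalue estimates in bounded domains can be found in \cite{JKO,KLS}, and Allaire and Conca \cite{AC} showed that the boundary creates additional spectrum at high frequencies. We know of no improvement of the exponent $5/4$ for \eqref{problem}.

In this paper we find the optimal exponent. For every bounded Lipschitz domain we prove, with multiplicities, that
$$|\lm^\e-\lm_0-\e\lm_1|\le C\e^{3/2},$$
see Theorem \ref{t1}. The formal expansion suggests an error of order $\e^2$, but this is false in general. For certain boxes in every dimension, and for certain $C^\infty$ planar domains, there is a sequence $\e\to0$ along which the whole spectrum stays at distance at least $c\e^{3/2}$ from $\lm_0+\e\lm_1$ (Theorem \ref{t6}). The accompanying eigenfunction estimate is optimal as soon as $\p\Om$ contains a suitable flat piece (Theorem \ref{t5}). These lower bounds are proved for convex inclusions and for all positive $\lm_0$ covered by \cite[Theorem 4.6]{BKS}. They come from a surface wave on a row of cut inclusions, which repels the bulk eigenvalue.

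The order $\e^2$ is recovered in three situations. If no cut inclusion resonates, it holds for an eigenvalue with an explicit index (Theorem \ref{t2}). For a class of star-shaped domains it holds in the mean square over $1/\e$, with no assumption on the cut inclusions (Theorem \ref{t3}). For the zero-mean modes of \cite[Theorem 4.7]{BKS} it always holds, and for any multiplicity (Theorem \ref{t4}). Theorems \ref{t1} and \ref{t2} also cover a degenerate case which is excluded from the theorems of \cite{BKS} and which occurs for spherical inclusions.

Several of our tools are adaptations of known ones. The uncut inclusions are eliminated by Dirichlet-to-Neumann maps, cf.\ \cite{Fr,CEK}, followed by a factorization in the spirit of \cite{Va}. We also use a version of the lemma on approximate eigenvalues \cite{VL}, boundary layer estimates as in \cite{Sh}, and the averaging idea of Wegner \cite{We}.

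Section 2 fixes the notation and Section 3 defines $\lm_0$ and $\lm_1$. The upper bounds are proved in Section 4 and the lower bounds in Section 5. Three longer proofs are placed in the appendices.

\section{Problem statement and notations}

Let $Q=(0,1)^n$, $n\ge2$. Let $Q_0$ be a domain with $C^2$ boundary $\Gamma$ and outer normal $\mathbf n$, such that $\overline{Q_0}\subset Q$ and $Q_1=Q\setminus\overline{Q_0}$ is connected. The sets $\e(Q+m)$ and $\e(Q_0+m)$, $m\in\mathbb Z^n$, are the \emph{cells} and the \emph{inclusions}. The complement of the closed inclusions is the \emph{matrix}. The parts of a bounded Lipschitz domain $\Om$ lying in the inclusions and in the matrix are $\Om_0^\e$ and $\Om_1^\e$.

Functions are real, and elements of $H^1_0(\Om)$ are extended by zero. A function $G$ on $Q$ is extended periodically, and $G^\e(x)=G(x/\e)$. Repeated coordinate indices are summed. For a symmetric form $q$ we write $q[w]=q(w,w)$, and $\ind q$ is the largest dimension of a subspace on which $q$ is negative definite. Throughout, $\e$ is small and the constants $C,c>0$ do not depend on it.

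With $a_\e,\rho_\e$ as in \eqref{problem}, put
$$\fa(u,\f)=\int_\Om a_\e\nabla u\cdot\nabla\f,\qquad (u,\f)_\e=\int_\Om\rho_\e u\f,\qquad \fa_\lm=\fa-\lm(\cdot,\cdot)_\e .$$
The form $\fa$ on $H_0^1(\Om)$ defines a self-adjoint operator $\cA$ in $L^2(\Om,\rho_\e dx)$, with eigenvalues $\lm^\e_1\le\lm_2^\e\le\dots$. Its spectral projection for $[\lm-d,\lm+d]$ is $P(\lm,d)$.

An inclusion is \emph{whole} if it lies in $\Om$, and \emph{cut} if it meets $\Om$ and is not whole. Let $\Om^\circ$ be the union of the whole inclusions. Let $\om$ be the union of the sets $\om_m=\Om\cap\e(Q_0+m)$ over the cut ones, and let $\cD=\bigoplus\cD_m$ be the Dirichlet realization of $-\e^2\Delta$ in $L^2(\om)=\bigoplus L^2(\om_m)$. We write $\|\cdot\|$ for the unweighted $L^2$ norm, and
$$\|w\|_\om^2=\int_\om w^2,\qquad \|w\|_*^2=\frac1{|Q_1|}\int_{\Om_1^\e}w^2,\qquad |w|_1^2=\int_{\Om_1^\e}|\nabla w|^2 .$$

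Put $\delta(x)=\dist(x,\R^n\setminus\Om)$. Fix a linear extension from $Q_1$ to $Q$ which preserves constants and is bounded in $W^{1,1}$ and $H^1$. For $w\in H^1_0(\Om)$ let $\hat w$ be the cell-by-cell extension of its restriction to the matrix. It vanishes at distance more than $\sqrt n\,\e$ from $\Om$, so Hardy's inequality gives
\begin{equation}\label{hardy}
\|\nabla\hat w\|+\|\hat w/(\delta+\e)\|\le C|w|_1 .
\end{equation}
Poincar\'e's inequality in each cell gives, for $G\in L^\infty(Q)$, $f\in W^{1,1}(\R^n)$ and $\f\in H^1_0(\Om)$,
\begin{gather}
\Big|\int_{\R^n}\Big(G^\e-\int_QG\Big)f\Big|\le C\e\|G\|_\infty\|\nabla f\|_{L^1},\label{mean}\\
\|\f\|+\e\|\nabla\f\|\le C\e^{1/2}\big(\fa[\f]+\|\f\|_\e^2\big)^{1/2}.\label{weak}
\end{gather}

Two kinds of cut-off will be used. The function $\chi\in C_c^\infty(\Om)$ equals $0$ for $\delta\le2\sqrt n\,\e$ and $1$ for $\delta\ge4\sqrt n\,\e$, and $|\nabla^j\chi|\le C_j\e^{-j}$. Next, fix a smooth map $\pi:\R^n\to\R^n$, constant on $Q_0$, with $\pi(y)-y$ periodic. For a smooth $\theta$ put $\theta^\flat(x)=\theta(\e\pi(x/\e))$. This function is constant on each inclusion, and $|\nabla\theta^\flat|+\e^{-1}|\theta^\flat-\theta|\le C\|\nabla\theta\|_\infty$.

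\section{Two-term asymptotic expansions}

Let $H=\R+H_0^1(Q_0)$ and $\fd_\lm(f,f')=\int_{Q_0}(\nabla f\cdot\nabla f'-\lm ff')$. As in \cite[Theorem 3.1]{BKS}, the leading term is any $\lm_0$ for which the kernel $\cE$ of the form $\fd=\fd_{\lm_0}$ on $H$ is non-trivial. Put $\cE_0=\cE\cap H_0^1(Q_0)$, and let $\sigma_D$ be the Dirichlet spectrum of $-\Delta$ in $Q_0$. There are three cases:
$$\text{(a) }\ \cE_0=\{0\};\qquad\text{(b) }\ \cE_0=\cE;\qquad\text{(c) }\ \{0\}\ne\cE_0\ne\cE .$$
Theorem 4.6 of \cite{BKS} concerns case (a), and Theorem 4.7 there concerns case (b) with a simple Dirichlet eigenvalue.

\subsection{Cases (a) and (c)}
Let $\eta\in\cE$ equal $1$ on $\Gamma$ and be $L^2$-orthogonal to $\cE_0$, and put $\cC=\int_{Q_0}\eta^2$. A Dirichlet eigenfunction $\phi$ with eigenvalue $\lm_0$ satisfies $\fd(\phi,1)=\fd(\phi,\eta)=0$. Hence $\cE_0$ is the entire Dirichlet eigenspace, and case (a) means $\lm_0\notin\sigma_D$. Let $\phi_1,\dots,\phi_p$ be an orthonormal basis of $\cE_0$. All sums over $i=1,\dots,p$ are absent in case (a). The functionals
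$$\ell_0(f)=\fd(\eta,f)=\int_\Gamma f\,\p_{\mathbf n}\eta,\qquad \ell_i(f)=\fd(\phi_i,f)=\int_\Gamma f\,\p_{\mathbf n}\phi_i$$
vanish on constants. Solving Neumann problems with H\"older data, we can write $\ell_i(f)=\int_{Q_1}F_i\cdot\nabla f$ on $H^1(Q_1)$, with bounded fields $F_0,\dots,F_p$.

Let $\cI=\R$ in case (a) and $\cI=(0,\infty)$ in case (c). For $\tau\in\cI$ put
$$\fc_\tau[f]=\int_{Q_1}|\nabla f|^2+\sum_{i=1}^p\frac{\ell_i(f)^2}{\tau}=\int_{Q_1}\cK\nabla f\cdot\nabla f,\qquad \cK G=G+\sum_{i=1}^p\frac{F_i}{\tau}\int_{Q_1}F_i\cdot G .$$
Define periodic functions $N_j$, $\cN$ with zero mean on $Q_1$ by
\begin{equation}\label{cell}
\fc_\tau(y_j+N_j,f)=0,\qquad \fc_\tau(\cN,f)=-\ell_0(f)\qquad\text{for all periodic }f.
\end{equation}
They are harmonic with H\"older Neumann data. So they are bounded in $C^{1,\alpha}(\overline{Q_1})$, locally uniformly in $\tau$. Set
$$A_{jk}(\tau)=\fc_\tau(y_j+N_j,y_k+N_k),\qquad \nu(\tau)=\cC\tau+\lm_0|Q_1|+\fc_\tau[\cN],$$
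and let $\nu_1(\tau)\le\nu_2(\tau)\le\dots$ be the Dirichlet eigenvalues of $-\di A(\tau)\nabla$ in $\Om$. The second term of the asymptotics is a solution $\lm_1\in\cI$ of
\begin{equation}\label{lm1}
\nu(\lm_1)=\nu_k(\lm_1).
\end{equation}
We have $A(\tau)e\cdot e=\min_f\fc_\tau[e\cdot y+f]$ and $\fc_\tau[\cN]=\max_f(-2\ell_0(f)-\fc_\tau[f])$, over periodic $f$. Therefore
\begin{equation}\label{mono}
\fc_\tau\text{ and }\nu_k(\tau)\text{ are non-increasing,}\qquad \nu(\tau)-\cC\tau\text{ is non-decreasing.}
\end{equation}
In case (a), $A$ and $\cN$ do not depend on $\tau$, and \eqref{lm1} reads
$$\lm_1=\cC^{-1}\Big(\nu_k-\lm_0|Q_1|-\int_{Q_1}|\nabla\cN|^2\Big).$$
By Green's formula this is the value found in \cite{BKS}. In case (c), by \eqref{mono} and continuity, \eqref{lm1} has exactly one solution for each sufficiently large $k$.

We fix $k$ and $\lm_1$, and write
$$\Le=\lm_0+\e\lm_1,\qquad \nu=\nu(\lm_1),\qquad\nu_j=\nu_j(\lm_1),\qquad A=A(\lm_1),\qquad\cL=-\di A\nabla .$$
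Let $\cV$ be the Dirichlet eigenspace of $\cL$ for $\nu$, and $r=\dim\cV$. Extend $\eta$ by $1$ and $\phi_i$ by $0$ to $Q_1$. The approximate eigenfunction associated with $v\in\cV$ is
$$u_v=v\,\eta^\e+\sum_{i=1}^p\lm_1^{-1}\big(\ell_i(y_j+N_j)\p_jv+\ell_i(\cN)v\big)\phi_i^\e .$$
In case (a) it is the leading term $v(x)\eta(x/\e)$ of \cite{BKS}.

\begin{remark}
If $Q_0$ is a ball, case (a) occurs only for $\lm_0=0$. Indeed, $\eta$ is then radial, and $\ell_0(1)=0$ forces $\nabla\eta=0$ on $\Gamma$. For $\lm_0>0$ the functions $\p_j\eta$ are thus Dirichlet eigenfunctions, and we are in case (c).
\end{remark}

\subsection{Case (b)}\label{caseb}
For $\phi\in\cE$ let $V_\phi$ be a periodic solution of
$$\int_{Q_1}\nabla V_\phi\cdot\nabla f=-\int_\Gamma f\,\p_{\mathbf n}\phi\qquad\text{for all periodic }f.$$
Here $\lm_1$ is any eigenvalue of the form $-\int_{Q_1}|\nabla V_\phi|^2$ on $\cE\subset L^2(Q_0)$. We fix a corresponding eigenvector $\phi$, extended by zero, and again put $\Le=\lm_0+\e\lm_1$.

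\section{Justification of asymptotics}

Until Section \ref{justb} we are in case (a) or (c).

\subsection{Elimination of the whole inclusions}
Here $\tau$ ranges over a compact subset of $\cI$ and $\lm=\lm_0+\e\tau$. Let $Y$ be the space of restrictions of $H_0^1(\Om)$ to $\Om_1^\e\cup\om$, with the Hilbert norm given by
$$b_\tau[w]=\int_{\Om_1^\e}\cK_\e\nabla w\cdot\nabla w+\e\int_\om|\nabla w|^2\ \ge\ |w|_1^2 .$$
The operator $\cK_\e$ is the rescaled $\cK$ in cells with a whole inclusion, and the identity in the other cells. Let $Z=H_0^1(\om)$ be the subspace of functions vanishing in $\Om_1^\e$. Its orthogonal complement $X$ consists of the functions harmonic in $\om$. It contains the subspace $Y_0$ of functions vanishing in $\om$.

\begin{lemma}\label{lharm}
$\|\xi\|_\om\le C\e|\xi|_1$ for all $\xi\in X$.
\end{lemma}

\begin{proof}
Take a cut inclusion, and let $h$ be harmonic in all of it, with boundary values $|\xi|$. The function $(\pm\xi-h)_+$ vanishes on the boundary of the inclusion and outside $\Om$, so it belongs to $Z$. It is orthogonal to both $\xi$ and $h$ in the Dirichlet integral, hence it is zero. Thus $|\xi|\le h$. By scaling, $\|h\|\le C(\|\xi\|+\e\|\nabla\xi\|)$, the norms on the right being over the matrix part of the cell. Sum the squares and use \eqref{hardy}.
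\end{proof}

For $w\in Y$ define $Uw=U_\tau w\in H_0^1(\Om)$ as follows. In $\Om_1^\e\cup\om$ it equals $\Phi w$, where $\Phi=1+\e\chi\cN^\e$ (so $\Phi=1$ in $\om$). In $\Om^\circ$ it solves $-\e^2\Delta u=\lm u$, which is possible since $\lm\notin\sigma_D$. Then $H_0^1(\Om)$ is the $\fa_\lm$-orthogonal direct sum of $UY$ and $H_0^1(\Om^\circ)$. Setting $q_\tau(w,\f)=\fa_\lm(Uw,U\f)$, we obtain
\begin{gather}
\fa_\lm(Uw,\f)=q_\tau(w,\f/\Phi)\qquad\text{for }\f\in H^1_0(\Om),\label{test}\\
\#\{j:\lm_j^\e<\lm\}=J^\circ(\lm)+\ind q_\tau ,\label{count}
\end{gather}
where $J^\circ(\lm)$ counts the Dirichlet eigenvalues of $-\e^2\Delta$ in $\Om^\circ$ below $\lm$. Since $\Phi^{\pm1}$ are bounded in $W^{1,\infty}$, we have $|\Phi w|_1\asymp|w|_1$.

\begin{lemma}\label{lred}
For $w,\f\in Y$ we have $\|Uw\|_{L^2(\Om\setminus\om)}\le C|w|_1$ and
\begin{equation}\label{red}
q_\tau(w,\f)=b_\tau(w,\f)-\nu(\tau)(w,\f)_*-\frac\lm\e(w,\f)_\om+O(\e)|w|_1|\f|_1 .
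\end{equation}
\end{lemma}

\begin{proof}
For $f\in H^1(Q_1)$ let $E_\lm f$ solve $-\Delta u=\lm u$ in $Q_0$ with $u=f$ on $\Gamma$. Green's formula gives
\begin{equation}\label{pole}
E_\lm f=E_\lm^\perp f+\sum_{i=1}^p\frac{\ell_i(f)}{\lm-\lm_0}\phi_i,\qquad \fd_\lm[E_\lm f]=\fd_\lm[E^\perp_\lm f]+\sum_{i=1}^p\frac{\ell_i(f)^2}{\lm-\lm_0},
\end{equation}
with $E^\perp_\lm f$ orthogonal to $\cE_0$. The operator $E_\lm^\perp$ is analytic in $\lm$ near $\lm_0$. Moreover $E^\perp_{\lm_0}1=\eta$ and $\p_\lm\big(\fd_\lm[E_\lm^\perp f]\big)=-\|E_\lm^\perp f\|^2$. If $\bar f$ is the mean of $f$ over $Q_1$, it follows that
\begin{equation}\label{dtn}
\fd_\lm[E^\perp_\lm f]=2\bar f\,\ell_0(f)-\e\tau\cC\bar f^{\,2}+O\big(\|\nabla f\|^2_{L^2(Q_1)}+\e^2\bar f^{\,2}\big).
\end{equation}

Put $u=\Phi w$ and $f_m(y)=u(\e(y+m))$. The bound on $Uw$ follows from \eqref{pole}, since $\sum_m\e^{n-2}\|\nabla f_m\|^2_{L^2(Q_1)}=|u|_1^2$. A whole inclusion contributes $\e^{n-1}\fd_\lm[E_\lm f_m]$ to $q_\tau[w]$. We sum these contributions using \eqref{pole} and \eqref{dtn}. In $L^2$ of the matrix, the step function $\bar f_m$ differs from $w$ by $O(\e)|w|_1$. By \eqref{hardy}, the norm of $w$ in the matrix part of $\{\delta\le C\e\}$ is also $O(\e)|w|_1$. Hence
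$$q_\tau[w]=b_\tau[u]+2\int_{\Om_1^\e}wF_0^\e\cdot\nabla u-(\cC\tau+\lm_0|Q_1|)\|w\|_*^2-\frac\lm\e\|w\|_\om^2+O(\e)|w|_1^2 .$$
For the same two reasons, up to errors $O(\e)|w|_1$ in $L^2$,
$$\nabla u=\nabla w+w(\nabla\cN)^\e,\qquad \cK_\e\big(w(\nabla\cN)^\e\big)=w(\cK\nabla\cN)^\e .$$
So the first two terms add up to
$$b_\tau[w]+\int_{\Om_1^\e}(\cK\nabla\cN+F_0)^\e\cdot\nabla(w^2)+\int_{\Om_1^\e}\big((\cK\nabla\cN+2F_0)\cdot\nabla\cN\big)^\e w^2+O(\e)|w|_1^2 .$$
By \eqref{cell}, the field $\cK\nabla\cN+F_0$, extended by zero to the inclusions, is divergence free. Thus the first integral vanishes. The weight in the second has integral $-\fc_\tau[\cN]$ over $Q_1$. Now \eqref{mean} with $f=\hat w^2$ and polarization give \eqref{red}.
\end{proof}

The next lemma gains a factor $\e^{1/2}$ over the usual residual estimate in the dual energy norm.

\begin{lemma}\label{lquasi}
For $\f$ in the domain of $\cA$,
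\begin{equation}\label{apriori}
|\f|_1+\|\f\|\le C\big(\e^{1/2}\|\f\|_\e+\e^{-1/2}\|(\cA-\lm)\f\|_\e\big).
\end{equation}
If $w\in Y$ and $|q_\tau(w,\f)|\le\varrho\,(|\f|_1+\|\f\|_\om)$ for all $\f\in Y$, then
$$\|(I-P(\lm,d))Uw\|_\e\le C\varrho\,\e^{1/2}d^{-1}\qquad\text{for }0<d\le\e .$$
\end{lemma}

\begin{proof}
Put $f=(\cA-\lm)\f$. The bound on $\|\f\|$ follows from \eqref{weak}. Write $\f/\Phi=\xi+z$ in $Y$, with $\xi\in X$, $z\in Z$. By \eqref{test} and the two preceding lemmas,
$$\tfrac12|\xi|_1^2-C|\xi|_1\|\f\|\le q_\tau(\xi,\xi+z)=(U\xi,f)_\e\le C\e^{-1/2}|\xi|_1\|f\|_\e .$$
As $|\f|_1\le C|\xi|_1$, this proves \eqref{apriori}. Now take $f=(I-P(\lm,d))Uw$, and let $\f$ solve $(\cA-\lm)\f=f$ in the range of $I-P(\lm,d)$. Then $\|\f\|_\e\le\|f\|_\e/d$, and \eqref{test}, \eqref{apriori} give $\|f\|_\e^2=\fa_\lm(Uw,\f)\le C\varrho\,\e^{1/2}d^{-1}\|f\|_\e$.
\end{proof}

\subsection{Cases (a) and (c)}
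Objects written without the subscript $\tau$ refer from now on to $\tau=\lm_1$. Let $\nu_1^\e\le\nu_2^\e\le\dots$ be the eigenvalues of the problem
\begin{equation}\label{ref}
w\in X,\qquad b(w,\f)=\nu^\e(w,\f)_*\quad\text{for all }\f\in Y,
\end{equation}
in which the cut inclusions carry no mass. For $v\in H_0^1(\Om)$ with $\cL v\in L^2(\Om)$ put
$$V=\chi v,\qquad Tv=V+\e N_j^\e\,\p_jV\in Y_0 .$$

\begin{lemma}\label{lhom}
\begin{enumerate}
\item[(i)] If $w\in Y$ is $b$-orthogonal to $Y_0$, then $\|w\|_*\le C\e^{1/2}|w|_1$.
\item[(ii)] For $v$ in a fixed finite sum of eigenspaces of $\cL$,
$$b[Tv]=\int_\Om A\nabla v\cdot\nabla v+O(\e)\|v\|^2,\qquad\|Tv\|_*^2=(1+O(\e))\|v\|^2,$$
and $\|V-v\|_{H^1}+\e\|\nabla^2V\|\le C\e^{1/2}\|v\|$.
\item[(iii)] $\nu_j^\e=\nu_j+O(\e)$ for each $j$.
\item[(iv)] There is a linear map $v\mapsto w_v$ from $\cV$ to $X$ such that, for $\|v\|=1$ and $\f\in Y$,
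$$b[w_v-Tv]\le C\e,\qquad\|w_v\|_\om\le C\e^{3/2},\qquad|b(w_v,\f)-\nu(w_v,\f)_*|\le C\e\|\f\|_* .$$
\item[(v)] In case (a), if $\Om$ satisfies a uniform exterior ball condition, then $|w_v|\le C\e\|v\|$ in $\om$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix A. We record three consequences. First, let $w=w_0+w_1$ with $w_0\in Y_0$ and $w_1$ $b$-orthogonal to $Y_0$. Suppose that $w_0$ is orthogonal to the first $j-1$ eigenfunctions of \eqref{ref}. Then (i) and the Cauchy--Schwarz inequality give, for all $\alpha,\beta>0$,
\begin{equation}\label{split}
\|w\|_*^2\le\Big(\frac1{\alpha\nu_j^\e}+\frac{C\e}\beta\Big)\big(\alpha\,b[w_0]+\beta|w_1|_1^2\big).
\end{equation}
Second, by (iv) and \eqref{red},
\begin{equation}\label{resid}
q(w_v,\f)=-\Le\e^{-1}(w_v,\f)_\om+O(\e)\|v\|\,|\f|_1 .
\end{equation}
Third,
\begin{equation}\label{lead}
\|Uw_v-u_v\|_\e\le C\|v\|,\qquad \|u_v\|_\e\asymp\e^{-1/2}\|u_v\|_{L^2(\Om^\circ)}\asymp\e^{-1/2}\|v\| .
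\end{equation}
To see this, let $\|v\|=1$. Lemmas \ref{lharm} and \ref{lred} give $\|U(w_v-Tv)\|\le C\e^{1/2}$. By (ii), in the matrix $\nabla(\Phi Tv)=(e_j+\nabla N_j)^\e\p_jV+(\nabla\cN)^\e V$ up to $O(\e^{1/2})$ in $L^2$, and $V,\nabla V$ may be replaced by their cell means with the same error. Inserting this in \eqref{pole} gives $\|UTv-u_v\|\le C\e^{1/2}$, which proves the first bound. The second follows by periodic averaging, because $\eta$ is orthogonal to $\cE_0$.

\begin{theorem}\label{t1}
Let $\Om$ be a bounded Lipschitz domain, let $\lm_0$ be in case (a) or (c), and let $\lm_1$ solve \eqref{lm1}. Then for all small $\e$:

1. At least $r$ eigenvalues of \eqref{problem}, counted with multiplicity, satisfy
$$|\lm^\e-\lm_0-\e\lm_1|\le C\e^{3/2}.$$

2. For all $v\in\cV$ and $0<d\le\e$,
\begin{equation}\label{eigest}
\|u_v-P(\Le,d)u_v\|_\e\le C\e^{3/2}d^{-1}\|u_v\|_\e .
\end{equation}
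\end{theorem}

\begin{proof}
By \eqref{resid} and Lemma \ref{lhom}(iv), Lemma \ref{lquasi} applies to $w_v$ with $\varrho=C\e^{1/2}\|v\|$. Together with \eqref{lead} it gives \eqref{eigest}. For $d=2C\e^{3/2}$ the projection $P(\Le,d)$ is therefore injective on the $r$-dimensional space of the functions $u_v$.
\end{proof}

\begin{theorem}\label{t2}
In the setting of Theorem \ref{t1} there are constants $K,C$ with the following property. Let $J_\e$ be the number of Dirichlet eigenvalues of $-\e^2\Delta$ in $\Om_0^\e$ below $\Le$. If $\e$ is small and
\begin{equation}\label{nonres}
\dist(\lm_0,\spec\cD)\ge K\e,
\end{equation}
then for every $k$ with $\nu_k=\nu$,
$$|\lm^\e_{J_\e+k}-\lm_0-\e\lm_1|\le C\e^2 .$$
Condition \eqref{nonres} holds if no inclusion is cut. It also holds if $\lm_0=0$, and then $J_\e=0$.
\end{theorem}

\begin{proof}
Let $\tau=\lm_1\pm M\e$ and $\lm=\Le\pm M\e^2$. For small $\e$ the constants below do not depend on $M$. If $K\ge2|\lm_1|+2$, then $\dist(\lm,\spec\cD)\ge K\e/2$. For $\xi\in X$, $z\in Z$ put $z'=z-\lm(\cD-\lm)^{-1}\xi$. Completing the square in \eqref{red} and using Lemma \ref{lharm}, we get
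\begin{gather*}
q_\tau[\xi+z]=s_\tau[\xi]+\e^{-1}((\cD-\lm)z',z')_\om,\\
s_\tau[\xi]=b_\tau[\xi]-\nu(\tau)\|\xi\|_*^2-\lm^2\e^{-1}((\cD-\lm)^{-1}\xi,\xi)_\om+O(\e)|\xi|_1^2 .
\end{gather*}
By \eqref{count}, exactly $J_\e+\ind s_\tau$ eigenvalues lie below $\lm$.

Take the plus sign and $\xi=Tv$, with $v$ in the span of the first $k$ eigenfunctions of $\cL$. The resolvent term vanishes. By \eqref{mono} and Lemma \ref{lhom}(ii), $s_\tau[Tv]\le(C-\cC M)\e\|Tv\|_*^2$. So $\ind s_\tau\ge k$ for large $M$.

Take the minus sign and split $\xi=\xi_0+\xi_1$ as in \eqref{split}. Then $\xi_1\in X$ and $\|\xi\|_\om=\|\xi_1\|_\om\le C\e|\xi_1|_1$. The resolvent term is thus at most $CK^{-1}|\xi_1|_1^2\le\frac12|\xi_1|_1^2$ in modulus, for large $K$. By \eqref{mono},
$$s_\tau[\xi]\ge(1-C\e)b[\xi_0]+\tfrac14|\xi_1|_1^2-(\nu-\cC M\e)\|\xi\|_*^2 .$$
For large $M$, \eqref{split} with $j=k$ and Lemma \ref{lhom}(iii) show that this is non-negative on a subspace of codimension at most $k-1$. So $\ind s_\tau\le k-1$, and $|\lm^\e_{J_\e+k}-\Le|\le M\e^2$. The last assertion holds because $\cD\ge\min\sigma_D>0$.
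\end{proof}

\subsection{Case (a): averaging over the period}
We first show that a given cut inclusion is rarely resonant.

\begin{lemma}\label{lweg}
Let $0<\lm_0\notin\sigma_D$. Let $G_s$, $0\le s\le2$, be open sets which are uniformly Lipschitz in a fixed neighbourhood of $\overline Q$. Assume that $\{y\in Q:\dist(y,G_s)<\rho h\}\subset G_{s+h}$ for some $\rho>0$ and all $s\in[0,1]$, $h\in(0,1]$. Let $n_s(\lm)$ be the number of Dirichlet eigenvalues of $Q_0\cap G_s$ below $\lm$. Then, for some $M$ and all small $t>0$,
\begin{equation}\label{speed}
n_{s+Mt}(\lm_0-t)\ge n_s(\lm_0+t),\qquad0\le s\le1 .
\end{equation}
For every $t>0$, the set of $s\in[0,1]$ for which $Q_0\cap G_s$ has an eigenvalue in $(\lm_0-t,\lm_0+t)$ has measure at most $Ct$.
\end{lemma}

\begin{proof}
Let $\psi$, with $\|\psi\|=1$, be a combination of eigenfunctions in $Q_0\cap G_s$ with eigenvalues below $\lm_0+t$. Let $\beta$ be the norm of $(\Delta+\lm_0)\psi$ in $L^2(Q_0\cap G_s)$. For $0\le\kappa\le\lm_0+t$ we have $(\kappa-\lm_0)^2\le\lm_0(\lm_0+t-\kappa)+t^2$. Hence $\fd[\psi]\le2t-\beta^2/\lm_0$ if $t\le\lm_0$.

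Let $\f\in H_0^1(Q_0)$ solve $(-\Delta-\lm_0)\f=\psi$ in all of $Q_0$. Then $\|\f\|_{H^1}\le C$ and $\fd(\psi,\f)=1$. Put $\theta=(1-\dist(y,\p G_s)/\rho h)_+$, so that $\theta\f\in H^1_0(Q_0\cap G_{s+h})$. The integral of $\f^2$ over the support of $\theta$ is at most $Ch$, whence $\fd[\theta\f]\le C/h$. The restriction of $(1-\theta)\f$ to $G_s$ lies in $H_0^1(Q_0\cap G_s)$, whence $\fd(\psi,\theta\f)\ge1-C\beta$. For $\psi'=\psi-\alpha h\theta\f$ we obtain
$$\fd[\psi']\le2t-\beta^2/\lm_0-2\alpha h(1-C\beta)+C\alpha^2h\le2t-2\alpha h+C'\alpha^2h .$$
With $\alpha=1/C'$ and $h=Mt$, $M$ large, this gives $\fd[\psi']+t\|\psi'\|^2<0$. Since $\psi'$ is linear in $\psi$, \eqref{speed} follows. Consequently, for small $t$,
$$\int_0^1\big(n_s(\lm_0+t)-n_s(\lm_0-t)\big)ds\le\int_0^1(n_{s+Mt}-n_s)(\lm_0-t)\,ds\le Mt\sup_sn_s(\lm_0).$$
The supremum is bounded by the corresponding number for $Q_0$. For other $t$ the measure bound is trivial.
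\end{proof}

\begin{theorem}\label{t3}
Let $\lm_0$ be in case (a), and let $\Om$ satisfy a uniform exterior ball condition. Let $\err(\e)$ be the least $d$ for which $P(\Le,d)$ has rank at least $r$, and put $d_m=\dist(\Le,\spec\cD_m)$. Then
\begin{equation}\label{refined}
\err(\e)^2\le C\e^4+C\e^{n+2}\sum_{m\ \mathrm{cut}}\min(1,\e^2/d_m^2).
\end{equation}
If $\Om$ is also star-shaped with respect to a ball centred at the origin, then for large $R$
$$\Big(\int_R^{R+1}\err(1/s)^2\,ds\Big)^{1/2}\le CR^{-2}.$$
In particular this holds for every bounded convex domain containing the origin.
\end{theorem}

\begin{proof}
Let $v\in\cV$, $\|v\|=1$. By Lemma \ref{lhom}(v), $\|w_v\|_{\om_m}\le C\e^{1+n/2}$. Define $z\in Z$ by $z=\Le(\cD_m-\Le)^{-1}w_v$ in $\om_m$ if $d_m\ge\e$, and $z=0$ otherwise. For $\f\in Y$ with $X$-component $\xi$, \eqref{red} and \eqref{resid} give
$$q(w_v+z,\f)=-\frac{\Le}\e\sum_{d_m\ge\e}(w_v+z,\xi)_{\om_m}-\frac{\Le}\e\sum_{d_m<\e}(w_v,\f)_{\om_m}+O(\e)|\f|_1 .$$
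In the first sum $\|w_v+z\|_{\om_m}\le C\e^{1+n/2}(1+d_m^{-1})$ and $\|\xi\|_\om\le C\e|\f|_1$. There are $O(\e^{1-n})$ cut inclusions. So Lemma \ref{lquasi} applies with
$$\varrho^2=C\e^2+C\e^n\sum_m\min(1,\e^2/d_m^2)=O(\e).$$
By \eqref{lead}, $\|U(w_v+z)\|_\e\ge c\e^{-1/2}$. As in Theorem \ref{t1} we conclude that $\err(\e)\le C\e\varrho$, which is \eqref{refined}.

For the second claim we may assume $\lm_0>0$, by Theorem \ref{t2}. If $\Om$ is star-shaped with respect to the ball $B_\rho$, then $s\Om+hB_\rho\subset(s+h)\Om$. Hence Lemma \ref{lweg} applies to $G_s=(R+s)\Om-m$, uniformly in $R$ and $m$. It shows that the set of $1/\e\in[R,R+1]$ with $d_m<t$ has measure at most $C(t+1/R)$. Each term of the sum in \eqref{refined} therefore has integral $O(1/R)$, and only $O(R^{n-1})$ indices $m$ occur.
\end{proof}

\subsection{Case (b)}\label{justb}
Here the approximate eigenfunctions can be supported away from $\p\Om$.

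\begin{lemma}\label{lb}
Let $\lm_1$ and $\phi$ be as in Section \ref{caseb}. For $\psi\in C_c^\infty(\Om)$ there is $u\in H_0^1(\Om)$ such that $\|u-\psi\phi^\e\|\le C\e$ and
$$|\fa_{\Le}(u,\f)|\le C\e(\|\f\|+\e\|\nabla\f\|)\qquad\text{for all }\f\in H_0^1(\Om).$$
\end{lemma}

The proof is given in Appendix B.

\begin{theorem}\label{t4}
In case (b), for $\psi\in C_c^\infty(\Om)$, small $\e$ and $0<d\le\e$,
$$\|(I-P(\Le,d))\psi\phi^\e\|_\e\le C_\psi\,\e^2d^{-1}\|\psi\phi^\e\|_\e .$$
For every $j$ and all small $\e$, at least $j$ eigenvalues satisfy $|\lm^\e-\lm_0-\e\lm_1|\le C_j\e^2$.
\end{theorem}

\begin{proof}
Lemma \ref{lb}, \eqref{weak} and the spectral theorem give $\|(I-P(\Le,d))u\|_\e\le C\e^{3/2}/d$. Also $\|u-\psi\phi^\e\|_\e\le C\e^{1/2}$ and $\|\psi\phi^\e\|_\e\asymp\e^{-1/2}\|\psi\|$. This proves the first claim. For the second, let $\psi$ range over a $j$-dimensional space.
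\end{proof}

\section{On the optimality of the error bounds}

In this section, apart from the final remark, \emph{$Q_0$ is convex, and $\lm_0>0$ is in case (a)}. Then $\lm_0>\min\sigma_D$, since $H_0^1(Q_0)$ has codimension one in $H$ and $0$ is the first eigenvalue on $H$. The form $b$ does not depend on $\tau$, and we put
$$\fh_\lm=b-\lm\e^{-1}(\cdot,\cdot)_\om .$$

\begin{remark}
Such pairs $Q_0,\lm_0$ exist. A positive $\lm\notin\sigma_D$ qualifies exactly when the sum $\sum_j\kappa_j(\int\psi_j)^2/(\kappa_j-\lm)$ over the normalized Dirichlet eigenpairs vanishes, cf.\ \cite[Theorem 3.1]{BKS}. Take the box $(0,\pi/\alpha)\times(0,\pi)^{n-1}$ and $\lm=n-1+s\alpha^2$, $5\le s\le8.9$. For small $\alpha$ these $\lm$ are not in $\sigma_D$. As $\alpha\to0$, the sum multiplied by $\alpha^3$ tends to a positive multiple of $\sum_{j\text{ odd}}j^{-2}(j^2-s)^{-1}$, which changes sign on $[5,8.9]$. Both properties persist for a close smooth convex approximation of the box from inside, which can be rescaled to fit in $Q$.
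\end{remark}

\subsection{Surface waves}
Let $t_-<t_+$ be the extreme values of $y_n$ on $\overline{Q_0}$. Let $\Sigma$ be the matrix of period one, taken modulo the translations $\mathbb Z^{n-1}\times\{0\}$. For $t_-<t<t_+$ put
\begin{equation}\label{mu}
\mu(t,\e)=\min\Big\{\frac1\e\int_\Sigma|\nabla h|^2+\int_{Q_0}|\nabla h|^2:\ \int_{Q_0}h^2=1,\ \ h=0\text{ for }y_n>t\Big\},
\end{equation}
where $h$ is $H^1$ on bounded parts of $\Sigma\cup\overline{Q_0}$. The direct method gives a minimizer $h\ge0$. Its Euler--Lagrange equation holds for all test functions of finite energy vanishing for $y_n>t$.

\begin{lemma}\label{lsurf}
(i) Let $L,M>0$ and $\gamma>1$. For every large integer $N$ there is $t\in(t_-,t_+)$ such that $\mu(t,\e)=\Le+M\e^\gamma$ for $\e=L/(N+t)$.

(ii) If $\e$ is small and $\lm_0/2\le\mu(t,\e)\le2\lm_0$, there is a number $h_\infty\ge c\e$ with
$$\|h-h_\infty\|_{H^1(Q_1-je_n)}\le C\e\,e^{-cj},\qquad j=0,1,\dots$$
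The constants depend only on $Q_0$ and $\lm_0$.
\end{lemma}

\begin{proof}
(i) The function $\mu$ is lower semicontinuous by compactness. It is upper semicontinuous because functions vanishing near $\{y_n\ge t\}$ are dense among the competitors. By the Sobolev and H\"older inequalities in $Q$, $\mu\to\infty$ as $t\to t_-$, uniformly in $\e\le1$. On the other hand, $\mu$ is at most the first Dirichlet eigenvalue of the cap $Q_0\cap\{y_n<t\}$, which tends to $\min\sigma_D<\lm_0$ as $t\to t_+$. Apply the intermediate value theorem.

(ii) Let $\xi$ be obtained from $h$ by harmonic replacement in the cap. Since $h$ vanishes above $t_+$, the proof of Lemma \ref{lharm} gives $\|\xi\|_{L^2(Q_0)}\le C\|\nabla h\|_{L^2(Q_1)}$. Testing the equation with $\xi$ gives $\e^{-1}\int_\Sigma|\nabla h|^2\le\mu\int_{Q_0}h\xi$. Hence $\|\nabla h\|_{L^2(\Sigma)}\le C\e$.

Let $E_j$ be the Dirichlet integral of $h$ over $\Sigma\cap\{y_n<-j\}$, and let $\bar h$ be its mean over the layer $-j-1<y_n<-j$. Testing with $(h-\bar h)\min(1,(-j-y_n)_+)$ gives $E_{j+1}\le C(E_j-E_{j+1})$. So $E_j\le C\e^2e^{-cj}$, and Poincar\'e's inequality gives the stated convergence to a constant $h_\infty$. Let $h_0$ be the minimum of $h$ on the plane $y_n=0$. Testing with $(h_0-h)_+1_{\{y_n<0\}}$ shows that $h\ge h_0$ below this plane. Thus $h_\infty\ge h_0$.

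Suppose that $h_0/\e\to0$ along a sequence with $\e\to0$ and $t\to t_*$. The set $\Sigma\cap\{y_n<t_*\}$ is connected, because $Q_0$ is convex. By Harnack's inequality $h/\e\to0$ locally uniformly there, and hence weakly in $H^1(Q_1)$. Testing with $\min(t,(t-y_n)_+)$ gives
$$\mu\int_{Q_0}(t-y_n)h=-\frac1\e\int_{Q_1}\frac{\p h}{\p y_n}-\int_\Gamma h\,\mathbf n\cdot e_n\longrightarrow0 .$$
But a subsequence of $h$ converges in $L^2(Q_0)$ to a non-negative function of norm one which vanishes above $t_*$. This is a contradiction.
\end{proof}

Assume now that $\p\Om$ has a flat piece: for some $L>0$ and some ball $\cB$ centred on the plane $x_n=L$,
\begin{equation}\label{flat}
\Om\cap\cB=\{x_n<L\}\cap\cB .
\end{equation}
Let $\e$, $t$ and $\mu=\mu(t,\e)$ be as in Lemma \ref{lsurf}(i). For $\theta\in C_c^\infty(\cB)$ and $v\in\cV$ put
$$h_\e(x)=h(x/\e-Ne_n)/h_\infty,\qquad g_\theta=\theta^\flat h_\e\in Y,\qquad\beta(v,\theta)=\int_\Om(A\nabla v\cdot\nabla\theta-\nu v\theta).$$
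If $\beta(v,\cdot)=0$, the zero extension of $v$ solves $\cL v=\nu v$ in $\cB$, and $v=0$ by analyticity. We can therefore fix a linear map $v\mapsto\theta_v$ on $\cV$ with $\beta(v,\theta_v)=-\|v\|^2$.

\begin{lemma}\label{lg}
The function $g=g_\theta$ satisfies, for all $\f\in Y$,
$$\|g\|_*\le C,\qquad|g|_1+\|g\|_\om\le C\e^{-1/2},\qquad\fh_\mu[g]\le C,\qquad|\fh_\mu(g,\f)|\le C|\f|_1 .$$
Moreover $-\lm_0\e^{-1}(w_v,g)_\om\to\beta(v,\theta)$ as $\e\to0$.
\end{lemma}

\begin{proof}
The ball $\cB$ meets $O(\e^{1-n})$ vertical columns of cells. So Lemma \ref{lsurf}(ii) gives $\|g\|_\om\le C\e^{-1/2}\|\theta\|_\infty$ and
\begin{equation}\label{hdecay}
\|h_\e-1\|_{L^2(\Om_1^\e\cap\cB)}+\|(\delta+\e)\nabla h_\e\|_{L^2(\Om_1^\e\cap\cB)}\le C\e^{1/2}.
\end{equation}
Test the equation for $h_\e$ with $\theta^\flat\f$. Since $\theta^\flat$ is constant on the inclusions,
$$\fh_\mu(g,\f)=\int_{\Om_1^\e}\nabla\theta^\flat\cdot(h_\e\nabla\f-\f\nabla h_\e),\qquad\fh_\mu[g]=\int_{\Om_1^\e}h_\e^2|\nabla\theta^\flat|^2 .$$
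The four bounds now follow from \eqref{hdecay} and \eqref{hardy}. The same estimates, Lemma \ref{lhom}(iv) and \eqref{flux} below give
$$\fh_\mu(g,w_v)=\int_{\Om_1^\e}\nabla\theta^\flat\cdot\nabla Tv+O(\e^{1/2})=\int_\Om A\nabla V\cdot\nabla\theta^\flat+O(\e^{1/2}).$$
This tends to $\int_\Om A\nabla v\cdot\nabla\theta$, because $\nabla\theta^\flat\rightharpoonup\nabla\theta$ and $\nabla V\to\nabla v$ in $L^2$. Also $b(w_v,g)=\nu(w_v,g)_*+O(\e)\to\nu\int_\Om v\theta$. Subtract, and recall that $\mu\to\lm_0$.
\end{proof}

\subsection{Eigenfunctions}

\begin{theorem}\label{t5}
Let $\Om$ be any bounded Lipschitz domain satisfying \eqref{flat}. Let $0\ne v\in\cV$ and $d=M\e^\gamma$, where $M>0$ and $1<\gamma\le3/2$. Then along a sequence $\e\to0$,
$$\|u_v-P(\Le,d)u_v\|_\e\ge c\,\e^{3/2}d^{-1}\|u_v\|_\e .$$
\end{theorem}

\begin{proof}
The left side is non-increasing in $d$, so we may take $M$ large. Let $\|v\|=1$ and choose $\e$ with $\mu=\Le+2d$. Put $\tau=(\mu-\lm_0)/\e$, $g=g_{\theta_v}$, $G=U_\tau g$ and $P'=P(\mu,d/2)$. By \eqref{red} and Lemma \ref{lg}, $|q_\tau(g,\f)|\le C|\f|_1$. Lemmas \ref{lred} and \ref{lquasi} then give, with $C$ independent of $M$ for small $\e$,
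$$\|G\|_\e\le C\e^{-1},\qquad\|G-P'G\|_\e\le C\e^{1/2}/d,\qquad|P'G|_1\le C\e^{-1/2}.$$
Let $u=Uw_v$. By \eqref{test}, \eqref{resid} and the bound $\|w_v\|_\om\le C\e^{3/2}$,
$$\fa_{\Le}(u,P'G)=-\Le\e^{-1}(w_v,g)_\om+O(\e^{3/2}/d)+O(\e^{1/2}).$$
The first term tends to $-1$. Hence $\frac12\le|\fa_{\Le}(u,P'G)|\le3d\,\|P'u\|_\e\|G\|_\e$, that is, $\|P'u\|_\e\ge c\e/d$. Since $P'\le I-P(\Le,d)$ and $\e/d\to\infty$, the claim follows from \eqref{lead}.
\end{proof}

\begin{remark}
The second part of \cite[Theorem 4.6]{BKS} states an eigenfunction error $O(\e^{5/4})$ for the window $d=C\e^{5/4}$. The approximation used there differs from $u_v$ by a relative error $O(\e)$. By Theorem \ref{t5} that statement cannot hold as printed, even for smooth domains. The optimal error for this window is $\e^{1/4}$, as given by \eqref{eigest}.
\end{remark}

\subsection{Eigenvalues}
We keep \eqref{flat}, choose $\e$ so that $\mu=\Le+\e^{3/2}$, and put $\lm_+=\Le+\frac12\e^{3/2}$.

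\begin{lemma}\label{lpos}
Let $w\in Y$ be supported in a union of cells in which $\Om$ lies below the plane $x_n=L$ and only inclusions with $m_n=N$ are cut. Then
\begin{equation}\label{pos}
\fh_{\lm_+}[w]\ge c\,\e^{1/2}|w|_1^2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider $\big(\sum_{m'\in\mathbb Z^{n-1}}w(\e(y+(m',N)))^2\big)^{1/2}$. After normalization it is a competitor in \eqref{mu}, unless $w=0$ in $\om$. The square of its gradient is at most the sum of the squared gradients of the translates. Hence $\fh_\mu[w]\ge0$, and $\fh_{\lm_+}[w]\ge\frac12\e^{1/2}\|w\|_\om^2$. Write $w=\xi+z$ with $\xi\in X$, $z\in Z$. The same argument gives $\fh_{\lm_+}[z]\ge0$. So, by Lemma \ref{lharm},
$$\fh_{\lm_+}[w]=b[\xi]+\fh_{\lm_+}[z]-\frac{\lm_+}\e\big(2(\xi,w)_\om-\|\xi\|_\om^2\big)\ge\tfrac12|w|_1^2-C\|w\|_\om^2 .$$
The two lower bounds together give \eqref{pos}.
\end{proof}

\begin{lemma}\label{lgap}
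Let $Z^-$ be spanned by eigenfunctions of $\cD$ which vanish in $\cB$ and have eigenvalues at most $\Le-\e$. Suppose that \eqref{pos} holds for all $w$ which are $b$-orthogonal to $Y_0$ and whose $Z$-component is $L^2$-orthogonal to $Z^-$. Then for small $\e$
$$\dist(\Le,\spec\cA)\ge c_*\e^{3/2},$$
where $c_*>0$ depends only on $Q_0$, $\lm_0$, $\cB$ and an upper bound for $\|\theta_v\|_\infty/\|v\|$.
\end{lemma}

\begin{proof}
Let $k$ be the largest index with $\nu_k=\nu$. The number $J^\circ(\lm)$ is constant near $\lm_0$. By \eqref{count} it suffices to show that $\ind q_\tau$ is at most $k+\dim Z^-$ for $\lm=\lm_+$, and at least $k+\dim Z^-$ for $\lm=\Le-c_*\e^{3/2}$, with some $c_*\le\frac12$.

Let $\lm=\lm_+$, and split $w=w_0+w_1$ as in \eqref{split}. Then $\fh_\lm[w]=b[w_0]+\fh_\lm[w_1]$. On a subspace of codimension $\dim Z^-$ we thus have
$$q_\tau[w]\ge(1-C\e)b[w_0]+c\e^{1/2}|w_1|_1^2-(\nu+C\e^{1/2})\|w\|_*^2 .$$
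Since $\nu^\e_{k+1}\to\nu_{k+1}>\nu$, \eqref{split} shows that this is non-negative under $k$ further linear conditions.

Now let $\lm=\Le-c_*\e^{3/2}$ and $q'=\fh_\lm-\nu(\cdot,\cdot)_*$. By \eqref{red},
$$q_\tau[w]\le q'[w]+\cC c_*\e^{1/2}\|w\|_*^2+C\e|w|_1^2 .$$
Take $w=w'+w_v+\alpha\e^{1/2}g$, where $0<\alpha\le1$, $v\in\cV$, $g=g_{\theta_v}$ and $w'=Tv'+z$. Here $v'$ lies in the sum of the eigenspaces of $\cL$ below $\nu$, and $z\in Z^-$. Put $\varrho^2=\|v'\|^2+\|z\|_\om^2$. Lemmas \ref{lhom} and \ref{lg} give
\begin{gather*}
q'[w']\le-c\varrho^2,\qquad|q'(w',w_v)|+\e^{1/2}|q'(w',g)|\le C\e^{1/2}\varrho\|v\|,\qquad q'[w_v]\le C\e\|v\|^2,\\
q'(w_v,g)=(-1+o(1))\|v\|^2,\qquad q'[g]\le\fh_\mu[g]+2\e^{1/2}\|g\|_\om^2\le C_0\e^{-1/2}\|v\|^2 .
\end{gather*}
For small $\e$, the constant $C_0\ge1$ depends only on the quantities listed in the lemma. Also $|w|_1\le C(\varrho+\|v\|)$ and $\|w\|_*^2\le2(\varrho^2+\|v\|^2)$. Adding up,
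$$q_\tau[w]\le-\tfrac c2\varrho^2+\e^{1/2}\big(-2\alpha+C_0\alpha^2+2\cC c_*+o(1)\big)\|v\|^2 .$$
For $\alpha=1/C_0$ and $c_*=\min\big(\frac12,(4\cC C_0)^{-1}\big)$ this is negative definite in $(v',v,z)$.
\end{proof}

\begin{theorem}\label{t6}
Let $Q_0$ be convex and let $\lm_0>0$ be in case (a). In each of the following situations there are $c>0$ and a sequence $\e\to0$ along which \emph{every} eigenvalue of \eqref{problem} satisfies
$$|\lm^\e-\lm_0-\e\lm_1|\ge c\,\e^{3/2}.$$

1. $n\ge2$, $\Om=(-1,1)^{n-1}\times(-1,L)$ with an integer $L>1/\dist(Q_0,\p Q)$, and $\lm_1$ is given by \eqref{lm1} with any $k$.

2. $n=2$, $\Om$ is a suitable bounded $C^\infty$ domain, and $k=1$.
\end{theorem}

\begin{proof}
For part 1 take $N=jL$ in Lemma \ref{lsurf}(i), so that $1/\e=j+t/L$. The faces $x_i=\pm1$ then miss all inclusions, and only the face $x_n=L$ cuts any. Lemma \ref{lpos} applies to every $w\in Y$, and Lemma \ref{lgap} applies with $Z^-=\{0\}$. Part 2 is proved in Appendix C.
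\end{proof}

For smooth domains in dimensions $n\ge3$ we have proved optimality only in the sense of Theorem \ref{t5}. There we have not excluded that the curved part of the boundary always supplies unrelated eigenvalues closer to $\Le$.

\begin{remark}
The order $\e^2$ in Theorems \ref{t2} and \ref{t3} cannot be improved in general either. Let $\lm_0=0$ and $k=1$, and let $\Om$ be a fixed domain dilated by a small factor $l$. Then $\lm_1=\nu_1/|Q_0|\asymp l^{-2}$. Extend $N_j$ to Lipschitz functions on $Q$, take $\zeta\in C_c^\infty(Q_0)$ with $\int\zeta=1$, and put $u=V+\e N_j^\e\p_jV+\e sV\zeta^\e$, where $\|v\|=1$. By Lemma \ref{lhom}(ii), \eqref{mean} and scaling, with $C$ independent of $l$ and $s$,
$$\fa[u]\le\nu_1+C\e(l^{-3}+s^2)+o(\e),\qquad\e\|u\|_\e^2\ge|Q_0|+\e(2s-C/l)+o(\e).$$
So $\fa_{\Le}[u]\le\e(Cl^{-3}+Cs^2-2\lm_1s+o(1))$. For $s=\lm_1/C$ and small $l$ this is at most $-c\e$. Since $\|u\|^2_\e=O(1/\e)$, we get $\lm_1^\e\le\Le-c\e^2$ for all small $\e$, while $\lm^\e_2\ge\Le+c\e$ by Theorem \ref{t2}.
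\end{remark}

\appendix

\section{Proof of Lemma \ref{lhom}}

We use the following known estimate. If $\Om$ is a bounded Lipschitz domain, $v\in H_0^1(\Om)$ and $\cL v=f\in L^2(\Om)$, then
$$\|\nabla v\|_{L^2(\{\delta<s\})}\le Cs^{1/2}\|f\|\qquad\text{for all }s>0 .$$
It follows from the nontangential maximal function estimate of \cite{JK} after subtracting a Newtonian potential; see \cite[Sections 1 and 2]{Sh}. Combining it with Poincar\'e's inequality in the strip and interior elliptic estimates, we get for $V=\chi v$
\begin{equation}\label{dyadic}
\|\nabla^jV\|_{L^2(\{s<\delta<2s\})}\le Cs^{3/2-j}\|f\|,\qquad j=0,1,2 .
\end{equation}
For $v$ as in (ii) this holds for $j=3$ too. As $V=0$ for $\delta<\e$, we have $\|V-v\|_{H^1}+\e\|\nabla^2V\|\le C\e^{1/2}\|f\|$ and $\|Tv-v\|_*\le C\e\|f\|$.

\emph{Proof of (i).} The field $\Xi_j=\cK(e_j+\nabla N_j)$, extended by zero to $Q_0$, is bounded and divergence free, with mean $Ae_j$. Hence $\Xi_j-Ae_j$ is the divergence of a bounded periodic skew-symmetric matrix, cf.\ \cite{JKO}. By Poincar\'e's inequality in the cells, $\cK_\e\nabla Tv=\Xi_j^\e\p_jV$ up to $O(\e)\|\nabla^2V\|$ in $L^2$. An integration by parts gives, for all $\f\in H^1(\R^n)$,
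\begin{equation}\label{flux}
\Big|\int_{\Om_1^\e}\cK_\e\nabla Tv\cdot\nabla\f-\int A\nabla V\cdot\nabla\f\Big|\le C\e\|\nabla^2V\|\,\|\nabla\f\| .
\end{equation}
For $\f\in Y$ we have $\int A\nabla V\cdot\nabla\hat\f=\int f\chi\hat\f+\int A\nabla\chi\cdot(v\nabla\hat\f-\hat\f\nabla v)$. With \eqref{hardy} this yields
\begin{equation}\label{res}
\Big|b(Tv,\f)-\int_\Om f\hat\f\Big|\le C\e^{1/2}\|f\|\,|\f|_1 .
\end{equation}
Taking $\f=w$ and $f=1_{\Om_1^\e}w$ proves (i).

\emph{Proof of (ii).} The formula for $\|Tv\|_*$ follows from \eqref{mean}. For the energy, fix a cell and let $g_1,g_2$ be the means of $\nabla V,\nabla^2V$ over it. Let $\|\cdot\|_m$ be the $L^2$ norm on this cell. Up to $O(\e^2)\|\nabla^3V\|_m$ in that norm, $\nabla V$ is affine with mean $g_1$ and gradient $g_2$. With the same error,
$$\nabla Tv=(e_j+\nabla N_j)^\e(g_1)_j+\e S^\e g_2$$
for a fixed bounded periodic tensor $S$. So the cell contributes $\e^n\big(Ag_1\cdot g_1+\e\mathcal T(g_1,g_2)\big)$ to $b[Tv]$, where $\mathcal T$ is a constant bilinear form, with an error at most
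$$C\e^2\big(\|\nabla^2V\|_m^2+\|\nabla V\|_m\|\nabla^3V\|_m+\e^2\|\nabla^3V\|_m^2\big).$$
With the same error this equals the integral of $A\nabla V\cdot\nabla V+\e\mathcal T(\nabla V,\nabla^2V)$ over the cell. By \eqref{dyadic}, the errors add up to at most $C\e^2\sum s^{-1}\|v\|^2\le C\e\|v\|^2$, the sum being over dyadic $s\ge\e$. The terms with $\mathcal T$ add up to zero, since three integrations by parts give $\int\p_kV\p_i\p_jV=0$. Finally, $V=v$ outside a strip in which both have energy $O(\e)\|v\|^2$.

\emph{Proof of (iii) and (iv).} Let $G_\e$ be the solution operator of $b(G_\e f,\f)=(f,\f)_*$. Let $R_\e$ be the restriction from $L^2(\Om)$ to $L^2(\Om_1^\e)$, the latter with the norm $\|\cdot\|_*$. By \eqref{res}, $\|G_\e-R_\e\cL^{-1}R_\e^*\|\le C\e^{1/2}$. The non-zero eigenvalues of $R_\e\cL^{-1}R_\e^*$ are those of $\cL^{-1/2}R_\e^*R_\e\cL^{-1/2}$. This operator tends to $\cL^{-1}$ in norm, because $R_\e^*R_\e\to I$ weakly and $\cL^{-1/2}$ is compact. So $\nu_j^\e\to\nu_j$ for all $j$.

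Let $\Pi$ project onto the $r$ eigenfunctions of \eqref{ref} whose eigenvalues tend to $\nu$, and put $w_v=\Pi Tv$. By \eqref{res} and \eqref{mean},
$$|b(Tv,\f)-\nu(Tv,\f)_*|\le C\e^{1/2}\|v\|\,b[\f]^{1/2},\qquad v\in\cV .$$
All the other eigenvalues satisfy $|\nu_j^\e-\nu|\ge c\nu_j^\e$. Expanding in eigenfunctions, we get $b[Tv-w_v]\le C\e\|v\|^2$. In particular $v\mapsto w_v$ is a bijection onto the range of $\Pi$, with $\|w_v\|_*\asymp\|v\|$. Choose $v$ so that $w_v$ is a normalized eigenfunction, with eigenvalue $\nu^\e_j$. By orthogonality and (ii),
$$\nu_j^\e-\nu=\big(b[Tv]-\nu\|Tv\|_*^2\big)-\big(b[Tv-w_v]-\nu\|Tv-w_v\|_*^2\big)=O(\e).$$
The argument applies to every eigenvalue of $\cL$. This proves (iii) and the last bound in (iv). The middle bound is Lemma \ref{lharm} for $w_v-Tv$.

\emph{Proof of (v).} It suffices to consider a normalized eigenfunction $w$ of \eqref{ref} with $\nu^\e\le C$. By \eqref{hardy}, the Sobolev inequality $\|\f\|_{L^s(\Om_1^\e)}\le C|\f|_1$ holds on $Y$ for some $s>2$. Moser's iteration then gives $|w|\le C$ in $\Om_1^\e$.

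Let $x_0\in\p\Om$, and let $B_\rho(x_1)$ be an exterior ball at $x_0$. For large constants $\alpha,C_1$ the function $P=C_1(\rho^{-\alpha}-|x-x_1|^{-\alpha})$ satisfies $\cL P\ge1$ near $\overline\Om$, and $0\le P\le C|x-x_0|$ in $\Om$. Near $\overline\Om$ put $P_\e=P+\e N_j^\e\p_jP$ in the matrix, and extend it harmonically into each entire inclusion. By Schauder estimates, $|P_\e-P|\le C\e$ and $|\nabla P_\e|\le C$. Let $0\le\f\in Y$. In the integral of $\nabla P_\e\cdot\nabla\f$ over an entire cut inclusion, harmonicity allows us to replace $\f$ by $\hat\f$. The computation leading to \eqref{flux}, now with an $L^\infty$--$L^1$ pairing, and \eqref{mean} therefore give
$$b(P_\e,\f)=\int(\cL P)\hat\f+O(\e)\|\nabla\hat\f\|_{L^1}\ge(1,\f)_*-C\e\|\nabla\f\|_{L^1(\Om_1^\e)} .$$

For large $M$ and $C_2$, the function $u=\pm w-M(P_\e+C_2\e)$ is thus non-positive on $\p\Om$ and satisfies $b(u,\f)\le C\e\|\nabla\f\|_{L^1(\Om_1^\e)}$. Take $\f=(u-t)_+$, $t\ge0$, and let $m(t)$ be the measure of $\{u>t\}\cap\Om_1^\e$. Then $b[\f]\le C\e^2m(t)$, so $(t'-t)^sm(t')\le(C\e)^sm(t)^{s/2}$ for $t'>t$. Since $s/2>1$, Stampacchia's iteration \cite{St} gives $m(t)=0$ for some $t\le C\e$. Then $b[\f]=0$, so $u\le C\e$ in $\om$ as well. Hence $|w|\le C(|x-x_0|+\e)$ in $\om$ for every $x_0\in\p\Om$, which proves (v). \qed

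\section{Proof of Lemma \ref{lb}}

For $\zeta\in\cE$ and any extension of $V_\phi$ to $Q_0$,
$$\fd(V_\phi,\zeta)=\int_\Gamma V_\phi\,\p_{\mathbf n}\zeta=-\int_{Q_1}\nabla V_\zeta\cdot\nabla V_\phi=\lm_1\int_{Q_0}\phi\zeta,\qquad\zeta|_\Gamma=0 .$$
The Fredholm alternative for $\fd$ on $H$ therefore gives periodic $W,W'\in H^1(Q)$, with $W-V_\phi$ and $W'$ constant in $Q_1$, such that $\fd(W,\zeta)=\lm_1\int_{Q_0}\phi\zeta$ and $\fd(W',\zeta)=\zeta|_\Gamma$ for all $\zeta\in H$. Hence there are fields $F,F'\in L^2(Q_1)$ such that, for all $f\in H^1(Q)$,
$$\fd(W,f)=\lm_1\int_{Q_0}\phi f+\int_{Q_1}F\cdot\nabla f,\qquad\fd(W',f)=\int_{Q_1}\big(|Q_1|^{-1}f+F'\cdot\nabla f\big).$$

Write $\simeq$ for equality up to $O(\e)(\|\f\|+\e\|\nabla\f\|)$. For $\psi\in C_c^\infty(\Om)$ and a function $G_0$ and a field $G$ in $L^2(Q_1)$, put
$$[\psi;G_0,G]=\int_{\Om_1^\e}\psi\,(G_0^\e\f+\e G^\e\cdot\nabla\f).$$
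We claim that
\begin{align}
\fa_{\Le}\big(\psi^\flat(\phi+\e W)^\e,\f\big)&\simeq[\psi;0,F]+[\p_j\psi;-\nabla\pi_j\cdot\nabla W,\,W\nabla\pi_j],\label{B1}\\
\fa_{\Le}\big(\e\psi^\flat(W')^\e,\f\big)&\simeq[\psi;|Q_1|^{-1},F']+[\p_j\psi;0,W'\nabla\pi_j].\label{B2}
\end{align}
Let $\psi_m$ be the value of $\psi^\flat$ on the inclusion with index $m$, and $f_m(y)=\f(\e(y+m))$. This inclusion contributes to the left side of \eqref{B1}
$$\psi_m\e^{n-1}\Big(\int_\Gamma f_m\p_{\mathbf n}\phi+\e\int_{Q_1}F\cdot\nabla f_m-\e^2\lm_1\int_{Q_0}Wf_m\Big).$$
Up to a negligible mass term, the matrix contributes
$$\int_{\Om_1^\e}(\nabla W)^\e\cdot\nabla(\psi^\flat\f)+\int_{\Om_1^\e}\nabla\psi^\flat\cdot\big(\e W^\e\nabla\f-\f(\nabla W)^\e\big).$$
The first integral cancels the integrals over $\Gamma$, by the equation for $V_\phi$. Since $\nabla\psi^\flat=\p_j\psi\,(\nabla\pi_j)^\e+O(\e)$, \eqref{B1} follows. The same computation gives \eqref{B2}.

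If $\int_{Q_1}G_0=0$, there is a periodic $W''\in H^1(Q)$ with $\int_{Q_1}\nabla W''\cdot\nabla f=\int_{Q_1}(G_0f+G\cdot\nabla f)$ for periodic $f$. Then
\begin{equation}\label{B3}
\fa_{\Le}\big(\e^2\psi(W'')^\e,\f\big)\simeq\e\int_{\Om_1^\e}(\nabla W'')^\e\cdot\nabla(\psi\f)\simeq[\psi;G_0,G].
\end{equation}
Put $\gamma_j=\int_{Q_1}\nabla\pi_j\cdot\nabla W$. By \eqref{B1} and \eqref{B2}, the residual of
$$\psi^\flat(\phi+\e W)^\e+\e\gamma_j(\p_j\psi)^\flat(W')^\e$$
is, in the sense of $\simeq$, a finite sum of brackets with $\int_{Q_1}G_0=0$. Subtracting the corresponding functions from \eqref{B3} gives $u$. \qed

\section{A smooth planar domain}

We prove part 2 of Theorem \ref{t6}. Let $n=2$, $L=1$, $S=[-1,1]\times\{1\}$ and $s(x)=\dist(x,S)$. Put $f(x_1)=\exp(-1/(|x_1|-1))$ for $|x_1|>1$, and $f=0$ otherwise. Fix a small disc $\cB$ centred at $(0,1)$. Call a bounded $C^\infty$ domain \emph{admissible} if it coincides with $\{x_2<1-f(x_1)\}$ in a neighbourhood of $S\cup\overline\cB$.

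Fix an admissible $\Om$, and take $\e=1/(N+t)$ with $\mu=\Le+\e^{3/2}$. We shall perturb $\Om$ to an admissible $\Om'$ to which Lemma \ref{lgap} applies, with
$$\{\delta>\e\}\subset\Om'\subset\Om .$$
Lemmas \ref{lharm}, \ref{lred}, \ref{lhom}(i)--(iv), \ref{lg}, \ref{lpos} and \ref{lgap} hold uniformly for such smooth $\Om'$, with $\delta,\chi,\cL,v$ and $\Le$ taken from $\Om$. Indeed, \eqref{hardy} is inherited from $\Om$, and $\chi$ vanishes on every cell not contained in $\Om'$, so the proofs are unchanged. Testing with $\chi v$ shows that $\nu_1$ changes by $O(\e)$ from $\Om$ to $\Om'$. So $\Le$ changes only by $O(\e^2)$.

\emph{Step 1: removing unwanted resonances.} Let $K\ge2|\lm_1|+2$ be a large constant, fixed in Step 2. Call a cut inclusion \emph{resonant} if $\dist(\lm_0,\spec\cD_m)<K\e$. Choose disjoint closed arcs $I_1,\dots,I_M\subset\p\Om$ of length at most $C/M$, whose complement has length $\varkappa$. Choose smooth functions $0\le\vartheta_i\le1$ on $\p\Om$ with disjoint supports and $\vartheta_i=1$ near $I_i$. These choices do not depend on $\e$. Put $l=1/|\log\e|$. Let $0\le\zeta\le1$ on $\p\Om$ equal $0$ for $s\le0.8l$ and $1$ for $s\ge0.85l$, with derivatives of order $j$ bounded by $C_jl^{-j}$. We obtain $\Om'$ by moving $\p\Om$ along the inner normal by
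$$\tfrac13t_-\,\e\,\zeta\,\Big(\alpha_0+\sum_{i=1}^M\alpha_i\vartheta_i\Big),\qquad\alpha_0,\dots,\alpha_M\in[0,1].$$
This displacement tends to zero in $C^\infty$ as $\e\to0$.

In the cells meeting $\{s\le0.9l\}$ we have $f=o(\e)$. So there $\Om'$ lies below $x_2=1$, and only the row $m_2=N$ is cut. After rescaling, each set $\om_m$ in this region lies in the cap $Q_0\cap\{y_2<t\}$, whose eigenvalues are at least $\mu$. If its cell also meets $\{s\ge0.6l\}$, then $f\ge\e^{1.8}$ there, and it lies in the cap of height $t-\e^{0.8}$. That cap has no eigenvalue below $\lm_0+K\e$. Otherwise \eqref{speed}, applied to half-planes, would give the cap of height $t$ an eigenvalue below $\lm_0-K\e<\mu$.

It remains to treat the cells contained in $\{s>0.9l\}$. Let the $\alpha_i$ be independent and uniformly distributed, and attach each inclusion that can be cut to a nearest point of $\p\Om$. By Lemma \ref{lweg}, such an inclusion is resonant with probability at most $CK\e$ when only $\alpha_0$ varies. If it is attached to $I_i$, its shape depends only on $\alpha_0+\alpha_i$, and the same bound holds when only $\alpha_i$ varies. For small $\e$ the constant $C$ does not depend on $M$ or $\varkappa$.

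Given $\alpha_0$, the arc $I_i$ thus carries a resonant inclusion with probability at most $CK/M$, independently for different $i$. Choose $M$ with $CK/M\le\frac12$. Then no arc carries one with probability at least $2^{-M}$. The complement of the arcs carries one with probability at most $CK(\varkappa+M\e)$, which is less than $2^{-M}$ for small $\varkappa$ and $\e$. Hence we can choose the $\alpha_i$ so that no cut inclusion meeting $\{s\ge0.6l\}$ is resonant.

\emph{Step 2: the hypothesis of Lemma \ref{lgap}.} Let $Z^-$ be spanned by the eigenfunctions of $\cD$, for $\Om'$, with eigenvalues at most $\lm_0-K\e$. By Step 1 they vanish in $\cB$. Take smooth $\theta_1,\theta_2$ with $\theta_1^2+\theta_2^2=1$ and $|\nabla\theta_i|\le C/l$, such that $\theta_1=1$ for $s\le0.65l$ and $\theta_1=0$ for $s\ge0.75l$. Let $w$ be as in Lemma \ref{lgap}. By Lemma \ref{lhom}(i),
$$\fh_{\lm_+}[w]=\sum_i\fh_{\lm_+}[\theta_i^\flat w]-\sum_i\int|\nabla\theta_i^\flat|^2w^2\ge\sum_i\fh_{\lm_+}[\theta_i^\flat w]-C\e l^{-2}|w|_1^2 ,$$
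and the same identity for $|\cdot|_1^2$ gives $\sum_i|\theta_i^\flat w|_1^2\ge|w|_1^2$. Lemma \ref{lpos} applies to $\theta_1^\flat w$. Write $\theta_2^\flat w=\xi+z$ with $\xi\in X$, $z\in Z$. Since $\theta_2^\flat$ is constant on the inclusions, $z$ is orthogonal to $Z^-$, and it lives on non-resonant inclusions. By Lemma \ref{lharm},
$$\fh_{\lm_+}[\xi+z]\ge(1-C\e)|\xi|_1^2-C|\xi|_1\|z\|_\om+\tfrac K2\|z\|_\om^2\ge\tfrac12|\theta_2^\flat w|_1^2,$$
if $K$ is large in terms of $\Om$, $Q_0$ and $\lm_0$. As $\e l^{-2}=o(\e^{1/2})$, \eqref{pos} follows. For small $\e$, the spectrum in $\Om'$ therefore stays at distance at least $\frac12c_*\e^{3/2}$ from the number $\Le$ of $\Om'$.

\emph{Step 3: iteration.} Repeat the construction starting from $\Om'$, and so on. This gives admissible domains $\Om^{(j)}$ and periods $\e_j\to0$. Each perturbation can be made as small in $C^\infty$ as we wish, so we can arrange that the $\Om^{(j)}$ converge to a bounded $C^\infty$ domain.

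The positive normalized first eigenfunction $v$ of $\cL$ depends continuously in $H^1$ on $C^1$ deformations of the domain. So for one fixed $\theta$ we can keep $|\beta(v,\theta)|$ bounded below. With $\theta_v=-\theta/\beta(v,\theta)$, the constant $c_*$ is then the same at all stages. For fixed $\e$, the number $\Le$ and the eigenvalues of $\cA$ are also continuous under such deformations, by the min-max principle. If the later perturbations are small enough, the limit domain therefore satisfies $\dist(\Le,\spec\cA)\ge\frac14c_*\e^{3/2}$ for all $\e=\e_j$. \qed

\end{document}
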